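\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbf C}
\newcommand{\M}{\mathrm M}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{The fibers of the moduli space of rational maps on $\PP^1$}
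\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Silverman constructed the moduli space $\M_d=\Rat_d/\SL_2$ of rational maps of degree $d$ as a scheme over $\ZZ$ and showed that $\M_2\cong\mathbb A^2_\ZZ$. We ask when the fiber of $\M_d$ at a prime $p$ is the moduli space in characteristic $p$, or equivalently, is normal. For odd $p$ we prove that this happens if and only if $p^2\nmid d-1$ and $p^3\nmid d$. These conditions are also sufficient for $p=2$, so $\M_d$ commutes with every base change when $d$ is cube-free and $d-1$ is square-free. We also find all pairs $(d,p)$ for which $\M_d$ is Cohen--Macaulay over $\ZZ_{(p)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Notation and statement of results}

Fix $d\ge2$. A self-map $\phi$ of $\PP^1$ of degree $d$ is described by the coefficients of two binary forms, taken up to a common scalar. The coefficient vectors which occur form the affine scheme
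\[
 \Rat_d=\PP^{2d+1}_\ZZ\smallsetminus\{\rho=0\},
\]
where $\rho$ is the resultant. The group $\SL_2$ acts on it by conjugation, through $\PGL_2$. Silverman \cite[Theorems 1.1, 1.2 and 2.1]{Si} proved that
\[
 \M_d=\Spec\OO(\Rat_d)^{\SL_2}
\]
is a geometric quotient, normal and of finite type over $\ZZ$, and that $\M_2\cong\mathbb A^2_\ZZ$. We write $\langle\phi\rangle$ for the image of $\phi$ in $\M_d$.

The quotient may also be formed over any ring $\Lambda$, and there is a natural map
\begin{equation}\label{bc}
 \Spec\bigl(\OO(\Rat_d)\otimes\Lambda\bigr)^{\SL_2}\longrightarrow \M_d\otimes\Lambda .
\end{equation}
For $\Lambda=\FF_p$ its source is the moduli space in characteristic $p$, and its target is the fiber of $\M_d$. Silverman's theorem shows that \eqref{bc} is bijective on geometric points, but not that it is an isomorphism.

\begin{definition}
We say that $\M_d$ \emph{commutes with base change at $p$} if \eqref{bc} is an isomorphism for every $\ZZ_{(p)}$-algebra $\Lambda$.
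\end{definition}

The main result decides this question in every degree at every odd prime.

\begin{theorem}\label{main}
Let $d\ge2$ and let $p$ be a prime.

\noindent{\rm(a)} If $p^2\nmid d-1$ and $p^3\nmid d$, then $\M_d$ commutes with base change at $p$, and $\M_d\otimes\FF_p$ is normal.

\noindent{\rm(b)} If $p$ is odd, and $p^2\mid d-1$ or $p^3\mid d$, then $\M_d\otimes\FF_p$ is not normal. Some invariant function on $\Rat_d\otimes\FF_p$ is not the reduction of an invariant function on $\Rat_d$.
\end{theorem}

\begin{corollary}
If $d$ is cube-free and $d-1$ is square-free, then \eqref{bc} is an isomorphism for every ring $\Lambda$. It is an isomorphism for every $\ZZ[1/2]$-algebra if and only if the odd part of $d$ is cube-free and the odd part of $d-1$ is square-free.
\end{corollary}

The first non-normal fiber in odd characteristic is thus $\M_{10}\otimes\FF_3$. The theorem leaves undecided the prime $p=2$ when $4\mid d-1$ or $8\mid d$. Our second result covers all primes.

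\begin{theorem}\label{CM}
The scheme $\M_d\otimes\ZZ_{(p)}$ is Cohen--Macaulay if and only if
\[
 p\nmid d(d-1),\qquad\text{or}\qquad d=p,\qquad\text{or}\qquad (d,p)=(3,2).
\]
Hence $\M_d$ is Cohen--Macaulay if and only if $d\le3$, and $\M_d\otimes\ZZ[1/2]$ is Cohen--Macaulay if and only if $d$ is $2$ or a Fermat prime.
\end{theorem}

\begin{remark}
The description of $\M_2$ over $\mathbb C$ is due to Milnor \cite{Mi}. Since \cite{Si}, Levy \cite{Le} has shown that $\M_d$ is rational. In characteristic zero, West \cite{We} has found equations for $\M_3$, and Miasnikov, Stout and Williams \cite{MSW} have found the singular locus of $\M_d$. Statements about geometric points or function fields, such as the theorem of Zhang \cite{Zh} on multipliers, do not distinguish the two sides of \eqref{bc}.

The general theory of tame stacks \cite{AOV} gives base change when all automorphism group schemes are linearly reductive. We will see that this means $p\nmid d(d-1)$, so our work concerns the primes dividing $d(d-1)$. At these primes some automorphism group schemes are not even reduced. For the analogous problem on modular curves see Katz and Mazur \cite{KM}, and the counterexamples of \v Cesnavi\v cius \cite{Ce}.
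\end{remark}

\begin{remark}
Several tools are borrowed. The case $s=1$ of Proposition~\ref{degp} is a form of a calculation of Hopkins and Miller in homotopy theory; see \cite{Hi} for $p=5$. Section~\ref{sec:p2} uses Steenrod's cyclic power construction, and Lemma~\ref{image} uses Borel--Quillen localization. The complexes over a polynomial ring in section~\ref{sec:fail} are those of \cite{AB}. The depth argument in section~\ref{sec:CM} follows Ellingsrud and Skjelbred \cite{ES}.
\end{remark}

\section{The fibers of $\M_d$ and the cohomology of $\PGL_2$}

We begin by turning base change into the vanishing of a cohomology group. Fix $p$, let $k=\overline{\FF}_p$, and let $W$ be the ring of Witt vectors of $k$. From now on we work over $W$, and we write $\bar N=N\otimes_Wk$. Let $B=\Ga\rtimes\Gm$ be the stabilizer of $\infty$ in $\PGL_2$, and put
\[
 R=\OO(\Rat_d)\otimes W,\qquad \HH^i=H^i(\PGL_2,R).
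\]
Since $\Rat_d$ consists of stable points \cite{Si,Se}, the stack $\mathcal M=[\Rat_d/\PGL_2]$ has finite inertia. Its coarse space is $\Spec\HH^0=\M_d\otimes W$. The $\HH^i$ are the higher direct images of its structure sheaf. They are finite $\HH^0$-modules, killed by a power of $p$ when $i>0$. We use two standard facts.

\begin{itemize}
\item[(F1)] Let $\mathcal E$ be a vector bundle on a stack of finite type over $W$ with finite inertia. If the fiber of $\mathcal E$ at a $k$-point is a projective representation of the stabilizer, then the higher direct images of $\mathcal E$ on the coarse space vanish near that point.
\item[(F2)] If $\phi\in\Rat_d(k)$ and $\Aut\phi$ is \'etale, then the completion of $\HH^i$ at $\langle\phi\rangle$ is $H^i(\Aut\phi,R_\phi)$, where $R_\phi$ is the universal deformation ring.
\end{itemize}
For (F1), filter $\mathcal E$ by the powers of the ideal of the point and apply the theorem on formal functions \cite{Ol}. Fact (F2) is the local structure of a Deligne--Mumford stack.

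\begin{lemma}\label{stab}
Let $\phi\in\Rat_d(k)$.

\noindent{\rm(a)} Suppose that $\phi$ commutes with the subgroup scheme of $\Ga$ defined by an additive polynomial $P$ of degree $q>1$. Then $\phi(z)=z+g(P(z))$ with $g\in k(z)$, and $\phi$ fixes $\infty$. Either $g(\infty)=\infty$, $d=q\deg g$, and the multiplier at $\infty$ is $0$; or $d=q\deg g+1$ and the multiplier is $1$.

\noindent{\rm(b)} If $\Aut\phi$ is not linearly reductive, then {\rm(a)} applies to a conjugate of $\phi$, with $q=p$. In particular, if $p\nmid d(d-1)$ then $\HH^i=0$ for all $i>0$.
\end{lemma}

\begin{proof}
(a) The function $\phi(z)-z$ is invariant under $\ker P$, so it is a function of $P$. Now count poles.

(b) A finite group scheme over $k$ which is not linearly reductive contains $\ZZ/p$ or $\boldsymbol\alpha_p$ \cite[IV, \S3]{DG}. Such a subgroup of $\PGL_2$ fixes a point of $\PP^1$; for $\boldsymbol\alpha_p$, take a zero of its vector field. So it is conjugate into $B$, and it maps trivially to $\Gm$. The last assertion follows from (F1).
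\end{proof}

\begin{proposition}\label{crit}
The following are equivalent: {\rm(i)} $\HH^1=0$; {\rm(ii)} $\M_d$ commutes with base change at $p$; {\rm(iii)} every invariant function on $\Rat_d\otimes\FF_p$ lifts to an invariant function on $\Rat_d$; {\rm(iv)} $\M_d\otimes\FF_p$ is normal.
\end{proposition}

\begin{proof}
Apply the universal coefficient theorem to the Hochschild complex over $\ZZ_{(p)}$. It shows that the ring map underlying \eqref{bc} is injective, with cokernel $\operatorname{Tor}_1(H^1,\Lambda)$. Here $H^1$ is a torsion module with $H^1\otimes W=\HH^1$. This gives the equivalence of (i), (ii) and (iii).

For $\Lambda=\FF_p$ the map \eqref{bc} is finite, by geometric reductivity \cite{Se}, and its source is integral and normal. A general map has no fixed point of multiplier $0$ or $1$, so \eqref{bc} is birational by Lemma~\ref{stab} and (F1). It is therefore the normalization map, and (iii) is equivalent to (iv).
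\end{proof}

\section{The translation action on monic polynomials}\label{sec:monic}

Our vanishing theorem will be reduced to statements about polynomials in one variable, which are the subject of this section and the next.

A \emph{module} is a representation of $B$ over $W$. It is graded by \emph{weight}, the coordinate $z$ having weight $1$. We write $H^i(N)=H^i(\Ga,N)$, and $H^i(N)_w$ for its part of weight $w$, so that $H^i(B,N)=H^i(N)_0$. We call $N$ \emph{acyclic} if $H^i(N)=0$ for all $i>0$.

Let $V_n\subset W[z]$ be the module of polynomials of degree less than $n$. Let
\[
 A_n=W[e_1,\dots,e_n]=W[z_1,\dots,z_n]^{\Sigma_n}
\]
be the ring of coefficients of $F=z^n+e_1z^{n-1}+\dots+e_n=\prod(z-z_i)$. If $p\nmid n$, then $e_1=0$ is a slice for the action of $\Ga$. Hence
\begin{equation}\label{acyc}
 A_n\otimes N\text{ is acyclic for every $N$ when }p\nmid n.
\end{equation}

For $0\le m\le\infty$, let $L(a,m)\subset A_a$ consist of the symmetric polynomials of degree at most $m$ in each variable. Equivalently, they have total degree at most $m$ in the $e_i$. Let $P_a$ be the ring of coefficients of a general polynomial of degree at most $a$, the coefficient of $z^{a-i}$ having weight $i$. Then $P_a\cong\bigoplus_{m<\infty}L(a,m)$. The Schur polynomials in $L(a,n-a)$ form a basis of $A_a\otimes A_{n-a}$ over $A_n$, so
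\begin{equation}\label{schur}
 A_n\otimes L(a,n-a)\cong A_a\otimes A_{n-a}.
\end{equation}

\begin{lemma}\label{blocks}
Write $a+m=hn+c$ with $0\le c<n$. Then $A_n\otimes L(a,m)$ is the direct sum of the equivariant $A_n$-modules
\[
 A_n\otimes\bigotimes_{j<h}L(a_j,n-a_j)\otimes L(a_h,c-a_h),
\]
with weights raised by $n\sum ja_j-\sum_{i<j}a_ia_j$. The sum is over $a_0+\dots+a_h=a$ with $0\le a_j\le n$ and $a_h\le c$. For $m=\infty$ the same holds with $h=\infty$ and no last factor.
\end{lemma}

\begin{proof}
Multiplication by the Vandermonde determinant identifies $L(a,m)$ with $\bigwedge^aV_{a+m}$ and raises weights by $\binom a2$. The element $F\in A_n[z]$ is invariant, and repeated division by it gives
\[
 A_n\otimes V_{a+m}=\bigoplus_{j<h}F^j(A_n\otimes V_n)\oplus F^h(A_n\otimes V_c).
\]
Take exterior powers over $A_n$.
\end{proof}

We call the factors with $j<h$ the \emph{full} factors.

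Let $t$ be the coordinate on $\Ga$, and let $\beta$ be the connecting map from cohomology modulo $p$ to cohomology over $W$. We have classes
\[
 a_i=[t^{p^i}]\in H^1(k)\quad(i\ge0),\qquad b_i=\beta a_i\in H^2(W)\quad(i\ge1),
\]
of weight $p^i$. The class $a_0$ lifts to $W$. For odd $p$, the $r$th Frobenius kernel $G_r\subset\Ga$ has cohomology
\begin{equation}\label{frob}
 H^*(G_r,k)=\textstyle\bigwedge(a_0,\dots,a_{r-1})\otimes k[b_1,\dots,b_r];
\end{equation}
see \cite[I.4]{Ja}.

\begin{proposition}\label{degp}
Let $p$ be odd, and let $N=A_p^{\otimes s}$, with universal polynomials $F_0,\dots,F_{s-1}$. Put $\Delta=b_2/b_1$, of weight $p(p-1)$, and $r_j=\Res(F_0,F_j)$, of weight $p^2$. Let $T$ be the polynomial ring $k[\Delta,r_1,\dots,r_{s-1}]$. Then
\[
 H^*(\bar N)[b_1^{-1}]=T[b_1^{\pm1}]\otimes\textstyle\bigwedge(a_0,a_1),\qquad
 H^*(N)[b_1^{-1}]=T[b_1^{\pm1}]\otimes\textstyle\bigwedge(a_0).
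\]
In both cases the localization map is surjective in degree $0$ and bijective in positive degrees. In particular, $H^1(N)_w=0$ unless $w\equiv1\pmod p$.
\end{proposition}

\begin{proof}
Differentiation gives an exact sequence $0\to W\to V_p\to V_p\to W\to0$. It is nontrivial on $G_1$, so its class in $H^2(W)_p=kb_1$ is a unit multiple of $b_1$. The modules $N\otimes V_p$ and $\bar N\otimes V_p$ are acyclic by \eqref{schur} and \eqref{acyc}. This proves the assertion about the localization map.

The polynomial $z^p$ is $G_1$-invariant, so $\bar A_p\cong\bar P_{p-1}$ as $G_1$-modules. Specialize Lemma~\ref{blocks} at $F=z^p$. The module $\bar V_p$ is free over $G_1$, as are its exterior powers of degrees $1,\dots,p-1$. So the part of $\bar P_{p-1}$ of degree $m$ is free, apart from one trivial summand when $p\mid m$. For that summand we may take the span of the $m$th power of the constant term.

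Let $y_j=F_j(0)$. It follows that
\[
 H^*(G_1,\bar N)[b_1^{-1}]=k[y_0^p,\dots,y_{s-1}^p][b_1^{\pm1}]\otimes\textstyle\bigwedge(a_0).
\]
Restricting to $F_j=z^p+y_j$ shows that $\Ga$ acts by $y_j^p\mapsto y_j^p+t^{p^2}$, and that $r_j$ maps to $(y_j-y_0)^p$. By Shapiro's lemma, $H^*(\Ga/G_1,k[y_0^p])=\bigwedge(a_1)\otimes k[b_2]$. So the localized Hochschild--Serre spectral sequence has the asserted ring as its $E_2$-term, and all its generators are permanent cycles. Column $i$ has weights at least $p^2\lfloor i/2\rfloor$, whereas $b_1$ has weight $p$. The filtration in each degree and weight therefore stays finite after localization, and the first formula follows.

Since $pb_1=0$, the ring $H^*(N)[b_1^{-1}]$ is the kernel of the Bockstein derivation on $H^*(\bar N)[b_1^{-1}]$. This derivation sends $a_1$ to $b_1$ and kills the other generators.
\end{proof}

Suppose that a finite group $\Gamma$ permutes variables $z_\omega$, and let $S$ be the subring generated by their differences. The ring $W[z_\omega]$ is acyclic for $\Ga$, and it is a permutation module for $\Gamma$, so $H^1(\Gamma,W[z_\omega])=0$. Hence
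\begin{equation}\label{finite}
 H^*(\Ga\times\Gamma,W[z_\omega])=H^*(\Gamma,S),\qquad H^1(W[z_\omega]^\Gamma)=H^1(\Gamma,S).
\end{equation}
For $p=2$ this computes $H^1(A_2)$. Tensoring $0\to W\to V_2\to W\to0$ with $A_2$ then gives
\begin{equation}\label{two}
 H^i(A_2)=a_0^i\,k[\Delta]\quad(i>0),\qquad\text{where }p=2\text{ and }\Delta=e_1^2-4e_2.
\end{equation}

\section{Polynomials of degree $p^2$}\label{sec:p2}

The goal of this section is the following vanishing theorem.

\begin{theorem}\label{degp2}
If $p^2\mid w$, then $H^1(A_{p^2})_w=0$.
\end{theorem}

We first set up some notation for odd $p$, which is used again in section~\ref{sec:fail}. Let $E=(\ZZ/p)^r$, with basis $\sigma_1,\dots,\sigma_r$, permute variables $z_e$ $(e\in E)$, and let $S$ be the ring generated by their differences. Write
\[
 H^*(E,k)=\textstyle\bigwedge(x_1,\dots,x_r)\otimes k[u_1,\dots,u_r],\qquad u_i=\beta x_i.
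\]
By \eqref{finite}, the $a_j$ and $b_j$ define classes in $H^*(E,\bar S)$ and $H^*(E,S)$. The fixed points of $E$ on $\Spec\bar S$ are the configurations $z_e=\alpha(e)$, where $\alpha:E\to k$ is a homomorphism. Put $\alpha_i=\alpha(\sigma_i)$. Restriction to the fixed points is a ring homomorphism
\[
 \Psi:H^*(E,\bar S)\longrightarrow k[\alpha_1,\dots,\alpha_r]\otimes H^*(E,k).
\]
On classes coming from $\Ga$ it is pullback along $\alpha$, after a choice of sign. Thus
\begin{equation}\label{psi}
 \Psi(a_j)=\sum_i\alpha_i^{p^j}x_i,\qquad \Psi(b_j)=\sum_i\alpha_i^{p^j}u_i.
\end{equation}
For the second formula, note that the cocycle of $b_j$ is symmetric. Its pullback is therefore a linear form in the $u_i$, which can be computed on cyclic subgroups.

Let $C$ be a group of order $p$, let $I\subset W[C]$ be the augmentation ideal, and let $\nu\in\Sym^pI$ be the product of the conjugates of a generator of $I$. Almkvist and Fossum \cite{AF} showed that
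\begin{equation}\label{AF}
 \Sym\bar I=k[\nu]\otimes(k\oplus\bar I)\oplus(\text{a free $C$-module}).
\end{equation}

\begin{lemma}\label{cyclic}
Let $C\subset E$ have order $p$, and let $p\mid w$. Then $H^i(C,S_w)=0$ for odd $i$. For even $i>0$, restriction to the fixed points of $C$ on $\Spec\bar S$ is injective on $H^i(C,S_w)$.
\end{lemma}

\begin{proof}
As a $C$-module, $S_1$ is the sum of $I$ and a free module. The symmetric algebra of a free module is a permutation module, whose fixed monomials are the products of the norms of the generators. By \eqref{AF}, $S_w$ is therefore the sum of a free module and the span of the monomials in $|E|/p$ norms. On the fixed space of $C$, these norms are the $p$th powers of a system of coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degp2}]
First let $p=2$. The classical invariants of a quartic reduce to
\[
 h_4=e_2^2+e_1e_3,\qquad h_6=e_3^2+e_1e_2e_3+e_1^2e_4,
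\]
and $e_1$ is invariant modulo $2$. Where $e_1\ne0$, the equation $e_2=0$ defines a slice with coordinates $e_1,h_4,h_6$. Since $h_4$ and $h_6$ remain algebraically independent modulo $e_1$, we get $H^0(\bar A_4)=k[e_1,h_4,h_6]$. Also $e_1^2$ lifts to the invariant $3e_1^2-8e_2$. So all invariants of even weight lift, and the torsion group $H^1(A_4)$ vanishes in even weights.

Now let $p$ be odd and $q=p^2$. Let $C=\ZZ/p$ permute the factors of $N=A_p^{\otimes p}$. The index of $\Sigma_p\wr C$ in $\Sigma_q$ is prime to $p$, so \eqref{finite} embeds $H^1(A_q)$ in $H^1(\Ga\times C,N)$. \emph{For the rest of the proof we consider only weights divisible by $p$.}

Let $x\in H^1(C,k)$ be the standard generator, let $v=\beta x$, and put
\[
 K=H^*(\Ga\times C,N)[v^{-1}].
\]
We suppress powers of $v$, so that $K=K^{\rm ev}\oplus K^{\rm odd}$ is finite dimensional over $k$ in each weight. Take $r=2$ above, index the roots of the $F_j$ by the cosets of $\langle\sigma_1\rangle$, and identify $C$ with $E/\langle\sigma_1\rangle$. Then $\Psi$ is defined on $K$, and it sends $x,v$ to $x_2,u_2$. With $\tau=u_1x_2-u_2x_1$, formula \eqref{psi} gives
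\begin{equation}\label{oddcl}
 \Psi\beta(a_jx)=\alpha_1^{p^j}\tau,\qquad
 \Psi\beta(a_1a_2)=(\alpha_1^p\alpha_2^q-\alpha_1^q\alpha_2^p)\tau.
\end{equation}

\smallskip
\emph{Step 1. The ring $K^{\rm ev}$ is generated by $b_1$, $b_2$, the invariants of $\Ga\times C$, and one class $\gamma$ of weight $p$. The map $\Psi$ is injective on $K^{\rm odd}$.}

The $C$-module $N$ is a permutation module. Its odd Tate cohomology vanishes, and $h\mapsto h^{\otimes p}$ identifies $\hat H^0(C,N)$ with the Frobenius twist $\bar A_p^{(1)}$. So there is a spectral sequence converging to $K$ whose $E_2$-term, in our weights, is
\[
 H^*(\bar A_p^{(1)})=k[b_1]\otimes H^*(\bar A_p)^{(1)}.
\]
The equality holds because $G_1$ acts trivially and its cohomology extends to $\Ga$. Twisting multiplies weights by $p$ and sends $b_1$ to $b_2$.

By Proposition~\ref{degp}, $H^{\rm ev}(\bar A_p)$ is generated by $b_1$ and $H^0(\bar A_p)$. Since $H^1(A_p)=a_0k[\Delta]$ and $\beta e_1=\pm a_0$, the ring $H^0(\bar A_p)$ is generated by $e_1$ and the reductions of invariants $h\in H^0(A_p)$. Each $h^{\otimes p}$ is an invariant of $\Ga\times C$. The twist of $e_1$ is a permanent cycle, because the odd part of $E_2$ in weight $p$ lies in column $1$. This proves the first claim.

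The odd part of $E_2$ is free on generators of weights $p$ and $q$, over a polynomial ring with generators of weights $p$, $q$ and $q(p-1)$. Choose $h\in H^0(A_p)$ with $hb_1=b_2$, and put $\Delta'=h^{\otimes p}$. By \eqref{psi}, $\Psi(\Delta')=\alpha_1^{q(p-1)}$. Counting dimensions, it suffices to show that the classes
\[
 b_1^ib_2^j\Delta'^{\,l}\beta(a_sx)\qquad(i,j,l\ge0,\ s=1,2)
\]
have linearly independent images. The elements $\Psi(b_1),\Psi(b_2),\Psi(\Delta')$ are algebraically independent over $k(u_2)$. The field they generate is killed by the derivation $u_2\,\partial/\partial(\alpha_1^p)-u_1\,\partial/\partial(\alpha_2^p)$, so it does not contain $\alpha_1^{q-p}$. Independence now follows from \eqref{oddcl}.

\smallskip
\emph{Step 2. Reduction to the positive rows.}

Consider the other spectral sequence,
\begin{equation}\label{ss}
 \hat H^i(C,H^j(N))\Longrightarrow K,
\end{equation}
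with rows indexed by $j$. Its odd rows vanish by Proposition~\ref{degp}. So $H^1(\Ga\times C,N)$ is the odd part of row $0$.

Let $\eta$ belong to this group. By Lemma~\ref{cyclic}, the linear form $\Psi(\eta)$ in $x_1,x_2$ vanishes on each cyclic subgroup of $E$, so it is zero. By Step 1, $\eta$ maps to zero in $K$, and hence it is a boundary in \eqref{ss}. It remains to show that, in weights divisible by $q$, every even class in a positive row is a permanent cycle.

\smallskip
\emph{Step 3. No differential has a nonzero image in a positive row.}

Row $2j>0$ is $b_1^j\hat H^*(C,T)$. Here $T=k[\Delta]\otimes\Sym\bar I$, where $\bar I$ is spanned by the elements $(y_i-y_0)^p$ of weight $q$. Let $\xi$ generate $H^1(C,\bar I)$, and put $\iota=x\xi$, which generates the even cohomology of $\bar I$. By \eqref{AF}, $\hat H^*(C,T)$ is free over $k[\Delta,\nu]$ with basis $1,x,\xi,\iota$.

The classes $b_1$ and $b_2=b_1\Delta$ are permanent cycles. The elements $\Delta^p$ and $\nu$ are norms from $T$, which is a quotient of $H^0(N)$, so they come from invariants. The classes $\beta(a_1x)$ and $\beta(a_1a_2)$ have degree $3$ and are nonzero in $K$ by \eqref{oddcl}. By Step 2 they do not lie in row $0$. Their weights then show that they are represented by nonzero multiples of $b_1x$ and $b_1\xi$.

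Thus every class in a positive row becomes a permanent cycle after multiplication by a power of $b_1$. Multiplication by $b_1$ is injective on these rows, so the claim follows by induction on the page. In particular, an element of $K$ outside row $0$ has a well-defined leading term in $E_2$.

\smallskip
\emph{Step 4. The class $\iota$ comes from an invariant.}

In weight $p$ the only even class in a positive row is $b_1$. After subtracting a multiple of $b_1$, we may therefore assume that $\gamma$ is an invariant. Let $\psi=\beta(xa_1a_2)$, of weight $p+q$. The product
\[
 b_1\psi=\pm\beta(a_1x)\beta(a_1a_2)
\]
has leading term $b_1^2\iota$, up to a scalar. So $\psi$ has leading term $b_1\iota$. By Step 1,
\[
 \psi=b_1\theta+hb_2+h',
\]
where $\theta\in K^{\rm ev}$, the elements $h,h'$ are invariants, and $h$ has weight $p$. The ring $T$ vanishes in weight $p$, so $hb_2$ lies in row $0$. Hence $b_1\theta$ has leading term $b_1\iota$, in row $2$. This forces $\theta$ to lie in row $0$ and to map to $\iota$.

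\smallskip
Finally, a class $b_1^j\Delta^i\nu^l\iota^s$ with $s\in\{0,1\}$ has weight divisible by $q$ only if $i\equiv j\pmod p$. It is then a monomial in $b_1^p$, $b_2$, $\Delta^p$, $\nu$ and $\iota$, and so it is a permanent cycle.
\end{proof}

\section{Base change holds when $p^2\nmid d-1$ and $p^3\nmid d$}

By Proposition~\ref{crit}, part (a) of Theorem~\ref{main} amounts to the next statement.

\begin{theorem}\label{van}
If $p^2\nmid d-1$ and $p^3\nmid d$, then $\HH^1=0$.
\end{theorem}

We need three lemmas. The first passes from one polynomial to several.

\begin{lemma}\label{several}
Let $q\le p^2$ be the exact power of $p$ dividing $n$. Let $N$ be a tensor product of modules $L(a,m)$ with $q\mid a$, and of at most one further factor $L(a,m)$ with $m<\infty$. In that factor, assume either that $a\equiv-1\pmod q$, or that $q=p$ and $a\equiv1\pmod p$. Then $H^1(A_n\otimes N)_w=0$ whenever $q\mid w$.
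\end{lemma}

\begin{proof}
We use induction on $q$, the case $q=1$ being \eqref{acyc}. Since $p\nmid\binom nq$, the trace makes $A_n$ a summand of $A_q\otimes A_{n-q}$. As $A_{n-q}=L(n-q,\infty)$, we may assume that $n=q$.

Decompose every factor of $N$ by Lemma~\ref{blocks}, and consider one summand of $A_q\otimes N$. Let $q'$ be the greatest common divisor of $q$ and the indices $a_j$ of all its full factors. The weight shift is divisible by $q'$, and each last factor has $a_h\equiv a\pmod{q'}$.

If $q'<q$, then $q'$ is the exact power of $p$ in some $a_j$. Use \eqref{schur} to replace $A_q\otimes L(a_j,q-a_j)$ by $A_{a_j}\otimes A_{q-a_j}$, and apply the induction hypothesis.

If $q'=q$, then all full factors are trivial of rank one. So is each last factor with $a\equiv0$ or $-1\pmod q$, because $a_h\le c<q$. If all factors are trivial, apply Proposition~\ref{degp}, formula \eqref{two} or Theorem~\ref{degp2}. Otherwise $q=p$ is odd and the summand is $A_p\otimes V_c$ with $c<p$. The module $V_c$ is filtered by trivial modules with weights among $0,\dots,p-2$. So only the groups $H^1(A_p)_{w'}$ with $w'\not\equiv1\pmod p$ occur, and these vanish.
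\end{proof}

\begin{lemma}\label{charts}
Suppose that $p\nmid d+1$. If $H^i(A_d\otimes P_{d-1})$ and $H^i(A_{d-1}\otimes P_d)$ vanish in all weights divisible by $d(d-1)$, then $\HH^i=0$.
\end{lemma}

\begin{proof}
The scheme of fixed points is finite and flat of degree $d+1$ over $\Rat_d$. Its quotient stack by $\PGL_2$ is $[U/B]$, where $U\subset\Rat_d$ is defined by $\phi(\infty)=\infty$. By the trace, $\HH^i$ is a summand of $H^i(\OO(U))_0$.

On $U$ write $\phi=z+F/Q$ with $\deg F\le d$ and $\deg Q\le d-1$. Conjugation by a translation translates $F$ and $Q$. The multiplier $\lambda$ at $\infty$ is a $B$-invariant function. Where $\lambda\ne1$ we can make $F$ monic of degree $d$, and where $\lambda\ne0$ we can make $Q$ monic of degree $d-1$. These two open sets have coordinate rings
\[
 (A_d\otimes P_{d-1})[\rho^{-1}]\qquad\text{and}\qquad(A_{d-1}\otimes P_d)[\rho^{-1}].
\]
In both, $\rho$ is a $\Ga$-invariant of weight $d(d-1)$.
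\end{proof}

For $p=2$ and odd $d$ the trace is not available, and we mark an arbitrary point of $\PP^1$ instead.

\begin{lemma}\label{char2}
Let $p=2$ and $d\equiv3\pmod4$. Then $\HH^i=0$ for odd $i$, and $\HH^2$ has depth $d-1$ at each maximal ideal in its support.
\end{lemma}

\begin{proof}
The stack $[\Rat_d/B]$ is a $\PP^1$-bundle over $\mathcal M$, so it has the same cohomology. Let $\pi$ be the map to its coarse space $Y$, which is proper over $\M_d$ with fibers of dimension one. Let $Y_0\subset Y$ be the locus where the marked point is fixed; it is finite over $\M_d$.

By Lemma~\ref{stab}, each stabilizer in $B$ meets $\Ga$ in a group of order at most $2$, and this group is trivial away from $Y_0$. So $V_2$ and $\mathcal E=\operatorname{End}(V_2)$ are projective for each stabilizer. By (F1) they have no higher direct images on $Y$.

The module $\mathcal E$ is a representation of $\PGL_2$. The same reasoning on $[\PP^1/\Aut\phi]$ gives $H^i(\Aut\phi,\mathcal E\otimes N)=0$ for every representation $N$ and all $i\ge2$. A representation of a finite group scheme of finite projective dimension is projective. So $\mathcal E$ is projective for $\Aut\phi$, and
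\[
 H^1(Y,\pi_*\mathcal E)=H^1(\mathcal M,\mathcal E)=0.
\]
The trace $\pi_*\mathcal E\to\OO_Y$ is surjective away from $Y_0$, and $H^2$ vanishes on $Y$. Hence $H^1(Y,\OO_Y)=0$. For $i>0$ the sheaf $R^i\pi_*\OO$ is supported on $Y_0$, and it follows that $\HH^i=H^0(Y,R^i\pi_*\OO)$.

By geometric reductivity, $Y$ is covered by affine open sets $h\ne0$, where $h\in R$ is a $\Ga$-invariant of nonzero even weight. On such a set, $R^i\pi_*\OO$ is $H^i(R_h)_0$, where $R_h=R[h^{-1}]$. Since $V_2\otimes R_h$ is acyclic, $V_3\otimes R_h$ contains an invariant monic quadratic. So $R_h$ is an equivariant $A_2$-algebra, and subtracting that quadratic gives $A_2\otimes R_h\cong R_h\otimes P_1$, with the weights of the variables of $P_1$ shifted.

By Lemma~\ref{blocks}, $A_2\otimes P_1$ is the sum of $A_2[r]$ and shifted copies of $A_2\otimes V_2$. Here $r$ is the resultant, which has even weight for any shift of the variables. The copies of $A_2\otimes V_2=A_1\otimes A_1$ stay acyclic after any tensor product over $A_2$. Thus
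\[
 H^i(A_2\otimes R_h)=H^i(R_h)[r]\qquad(i>0).
\]

We compute the left side in a second way. Up to a shift, the cone over $\PP^{2d+1}$ is $V_{d+1}\otimes V_2$. Over $A_2$, the module $V_{d+1}$ is a sum of shifted copies of $V_2$. So is $V_2\otimes V_2$, since $A_1\otimes A_1\otimes V_2$ has the invariant basis $1,z-z_1$. The ring of the cone therefore becomes $P_1^{\otimes(d+1)}$. By \eqref{two}, its tensor product with $A_2$ has $i$th cohomology $a_0^ik[\Delta,r_0,\dots,r_d]$.

Localizing, we find that $H^i(R_h)=a_0^iT'$, where $T'$ is a quotient ring of $H^0(R_h)$ lying in even weights, and $\Spec T'[r]$ is open in $\mathbb A^1\times\PP^d$. So $H^i(R_h)_0=0$ for odd $i$. Moreover $T'$ is zero or smooth of dimension $d$. Each weight space of $T'$ is a summand of $T'/(h-1)$, which is finite over $T'_0$ and Cohen--Macaulay of dimension $d-1$. This gives the depth of $\HH^2$.
\end{proof}

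\begin{proof}[Proof of Theorem~\ref{van}]
Lemma~\ref{stab} covers the case $p\nmid d(d-1)$, and Lemma~\ref{char2} covers $p=2$ with $d$ odd. In the remaining cases $p\nmid d+1$, so we may use Lemma~\ref{charts}.

If $p\mid d$, then $A_{d-1}\otimes P_d$ is acyclic, and Lemma~\ref{several} applies to $A_d\otimes P_{d-1}$ with $a=d-1$. If $p\mid d-1$, then $A_d\otimes P_{d-1}$ is acyclic, and Lemma~\ref{several} applies to $A_{d-1}\otimes P_d$ with $q=p$ and $a=d$.
\end{proof}

\section{Fibers which are not normal}\label{sec:fail}

Throughout this section $p$ is odd. Part (b) of Theorem~\ref{main} follows from Proposition~\ref{crit} and the next result.

\begin{theorem}\label{nonvan}
If $p^2\mid d-1$ or $p^3\mid d$, then $\HH^1\ne0$.
\end{theorem}

We will find nonzero classes at maps commuting with $(\ZZ/p)^2$ or $(\ZZ/p)^3$. We keep the notation $E$, $S$, $\Psi$ of section~\ref{sec:p2}, with $r=2$ or $3$. Let $\bar\Psi$ be $\Psi$ followed by setting all $x_i=0$. Put $X_i=\alpha_i^{p^{r-1}}$ and $\partial_i=\partial/\partial X_i$, and define
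\[
 D=u_2\partial_1-u_1\partial_2\quad(r=2),\qquad D=m_1\partial_1+m_2\partial_2+m_3\partial_3\quad(r=3).
\]
Here $m=u\times u^{(p)}$ is the cross product of $u=(u_i)$ and $u^{(p)}=(u_i^p)$.

\begin{lemma}\label{image}
If $r=2$, or if $r=3$ and $p^2\mid w$, then $\bar\Psi$ maps $H^*(E,\bar S_w)$ into the kernel of $D$ on $k[X,u]$.
\end{lemma}

\begin{proof}
The normalized Hochschild complex of $\Ga$ with coefficients in $k[z_e]$ resolves $\bar S$ by permutation modules for $E$. It has finite length in each weight. In the resulting spectral sequence, invert all nonzero $\FF_p$-linear forms in $u$. This kills the cohomology of proper subgroups, so only the powers of $\prod z_e$ contribute.

The substitution $z_e\mapsto z$ identifies the $E_1$-term with the Hochschild complex of $k[z^{p^r}]$, tensored with the localization of $H^*(E,k)$. The cohomology of that complex is $H^*(G_r,k)$, which by \eqref{frob} is generated by permanent cycles. Hence the image of $\bar\Psi$ lies in $k(u)[\Psi b_1,\dots,\Psi b_r]$.

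For $r=2$, the derivation $D$ kills $\Psi b_1$ and $\Psi b_2$. For $r=3$, a monomial of weight divisible by $p^2$ is a monomial in $\Psi b_1^p=X\cdot u^{(p)}$, $\Psi b_2=X\cdot u$ and $\Psi b_3=X^{(p)}\cdot u$. All three are killed by $D$.
\end{proof}

Let $M$ be a $W[E]$-module which is flat over $W$. The tensor product of the periodic resolutions of the groups $\langle\sigma_i\rangle$ gives a complex of $W[u]$-modules
\[
 \CC=M\otimes\textstyle\bigwedge(x_1,\dots,x_r)\otimes W[u_1,\dots,u_r]
\]
which computes $H^*(E,M)$.

We will need to change the basis. View the $\sigma_i$ as a basis of $\ZZ_p^r$, written multiplicatively, and let $\sigma_i'=\prod\sigma_j^{\gamma_{ij}}$ be another basis. Then the two complexes are isomorphic by a map under which $u_j=\sum_i\gamma_{ij}u_i'$. To see this, recall that the resolution is Tate's algebra \cite{Ta}. It has exterior variables $\xi_i$ and divided power variables $\tau_i$, with
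\[
 \partial\xi_i=\sigma_i-1,\qquad \partial\tau_i=N_i\xi_i,\qquad N_i=1+\sigma_i+\dots+\sigma_i^{p-1},
\]
and $u_i$ acts as the derivative in $\tau_i$. In the Koszul complex on the $\xi_j$ over $W[[\ZZ_p^r]]$, choose $\xi_i'$ with boundary $\sigma'_i-1$. Write $\sigma_i'^{\,p}-1=\sum c_{ij}(\sigma_j^p-1)$, with $c_{ij}$ mapping to $\gamma_{ij}$ in $W[E]$. The cycle $N_i'\xi_i'-\sum c_{ij}N_j\xi_j$ is the boundary of some $\kappa_i$. Then $\tau_i'\mapsto\sum\gamma_{ij}\tau_j+\kappa_i$ defines the isomorphism.

Now let $g_1,g_2\in W[u]$ be homogeneous of positive cohomological degrees $n_1,n_2$, and coprime modulo $p$. Let $\eta$ be a $1$-cocycle whose class is killed by $g_1$ and $g_2$. Choose cochains with $\delta s_1=g_2\eta$ and $\delta s_2=-g_1\eta$, and put
\[
 \{\eta\}=[g_1s_1+g_2s_2]\in H^{n_1+n_2}(E,M)\big/\bigl(g_1H^{n_2}(E,M)+g_2H^{n_1}(E,M)\bigr).
\]
This depends only on the class of $\eta$, and it is linear in $\eta$.

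\begin{lemma}\label{koszul}
If $y\in H^{n_1+n_2}(E,M)$ maps to zero in the cohomology of $\CC/(g_1,g_2)\CC$, then $y$ represents $\{\eta\}$ for some $\eta$.
\end{lemma}

\begin{proof}
Represent $y$ by a cocycle $g_1s_1+g_2s_2$. Since $g_1,g_2$ is a regular sequence on $\CC$, the relation $g_1\delta s_1+g_2\delta s_2=0$ gives $\delta s_1=g_2\eta$ and $\delta s_2=-g_1\eta$. The cochain $\eta$ has degree $1$, and $g_2\delta\eta=0$ shows that it is a cocycle.
\end{proof}

We apply this to two configuration spaces. For $r=2$, let $Z_2$ be the quotient by $B$ of the space of distinct points $(z_e)_{e\in E}$ of $\mathbb A^1$, together with a vector field $\ell(z)\,d/dz$ not vanishing at them, where $\ell(z)=\varepsilon z+c$. The function $\varepsilon$ is invariant. Normalizing $c=1$ identifies the divisor $\varepsilon=0$ with an open subset of $\Spec S$. For $r=3$, let $Z_3$ be the quotient by $B$ of the space of distinct points $(z_e)_{e\in E}$. It is an open subset of $\operatorname{Proj}S$.

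Let $R_r$ be the local ring of $Z_r$ at the generic point of the locus given by $p=0$ and $z_e=\alpha(e)$, together with $\ell=1$ if $r=2$. We may take denominators to be $p^r$th powers of $E$-invariants. So by Lemma~\ref{image}, $\bar\Psi$ extends to a map from $H^*(E,R_r)$ to the kernel of $D$ on $k(X)[u]$.

\begin{proposition}\label{rank2}
For $r=2$ we have $H^1(E,R_2)\ne0$.
\end{proposition}

\begin{proof}
Put $t_{ee'}=(z_{e'}-z_e)/\ell(z_e)$. Then $1+\varepsilon t_{ee'}=\ell(z_{e'})/\ell(z_e)$ is a multiplicative homogeneous $1$-cocycle. So $\sum_{i\ge1}(-\varepsilon)^{i-1}t^i/i$ is an additive cocycle with values in the $\varepsilon$-adic completion of $\OO(Z_2)[1/p]$. Its truncation $f$ to the terms with $i<p$ has values in $\OO(Z_2)$, and
\[
 \delta f\equiv-\varepsilon^{p-1}\,\delta(t^p)/p\pmod{\varepsilon^p}.
\]
The congruence holds in $\OO(Z_2)$, because $\OO(Z_2)/\varepsilon^p$ has no $p$-torsion. Thus $b=-\delta f/\varepsilon^{p-1}$ defines a class in $H^2(E,R_2)$, which restricts to $\pm b_1$ on $\varepsilon=0$.

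Suppose that $H^1(E,R_2)=0$. The complex $\CC/(u_1,u_2)\CC$ vanishes in degree $4$, so Lemma~\ref{koszul} gives $b^2\in u_1H^2+u_2H^2$. Hence
\[
 (X_1u_1+X_2u_2)^2=u_1f_1+u_2f_2,\qquad Df_1=Df_2=0.
\]
Necessarily $f_2=X_2^2u_2+hu_1$ with $h\in k(X)$. The equation $Df_2=0$ says that $\partial_2h=0$ and $\partial_1h=2X_2$. Comparing mixed derivatives gives $2=0$, a contradiction.
\end{proof}

\begin{proposition}\label{rank3}
For $r=3$ we have $H^1(E\rtimes\FF_p^*,R_3)\ne0$, and hence $H^1(E,R_3)\ne0$.
\end{proposition}

\begin{proof}
Define a vector of classes in $H^{2p+2}(E,S_{p^2})$ by $c=b_2u^{(p)}-b_1^pu$. Then
\begin{equation}\label{cross}
 m\cdot c=0,\qquad \bar\Psi(c)=m\times X.
\end{equation}
Each $c_i$ restricts to zero on every subgroup $C$ of order $p$. Indeed, by Lemma~\ref{cyclic} this can be checked on the fixed points of $C$. There $b_j=\alpha^{p^j}v$ and $u_i\in\FF_pv$, where $v$ generates $H^2(C,\FF_p)$ and $\alpha$ is the translation induced by the generator of $C$.

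Modulo $p$, the forms $m_i$ cut out the reduced scheme $\PP^2(\FF_p)$. Over $W$ they vanish at the Teichm\"uller lifts of its points. Apply a general matrix of $\SL_3(W)$ to $m$ and $X$, and its inverse transpose to $c$. This preserves \eqref{cross} and the formula for $D$. We may thus assume that the curves $m_1=0$ and $m_2=0$ in $\PP^2_k$ have finite intersection, and that they are transverse at the points of $\PP^2(\FF_p)$. Put
\[
 g_1=m_1,\qquad g_2=m_2^{p-1},\qquad y=c_1c_3^{p-1}\in H^{n_1+n_2}(E,S_{p^3}).
\]

\smallskip
\emph{Step 1. The image $y'$ of $y$ in the cohomology of $\CC/(g_1,g_2)\CC$ is zero.}

We first show that, for each common zero of $m_1$ and $m_2$ in $\PP^2(k)$, the class $y'$ is killed by a form which does not vanish there. If the point is not in $\PP^2(\FF_p)$, then $m_3$ does not vanish at it. By \eqref{cross},
\[
 m_3^{p-1}y\in(m_1,m_2)^{p-1}H^*(E,S)\subset(g_1,g_2)H^*(E,S),
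\]
as required.

If the point is in $\PP^2(\FF_p)$, change the basis so that its Teichm\"uller lift is $u_1=u_2=0$. The filtration of $\CC$ by degree in $x_1,x_2,u_1,u_2$ induces the Hochschild--Serre filtration for the subgroup $C=\langle\sigma_3\rangle$. Each $c_i$ has filtration at least $2$, since it restricts to zero on $C$ and $H^{2p+1}(C,S_{p^2})=0$. So $y$ has filtration at least $2p$. As $x_1$ and $x_2$ contribute at most $2$, the class $y$ is represented by a cocycle in $(u_1,u_2)^{p-1}\CC$. By transversality, $(u_1,u_2)=(m_1,m_2)$ near the point in $\PP^2_W$. So a form which does not vanish at the point multiplies this cocycle into $(g_1,g_2)\CC$.

The annihilator of $y'$ also contains $g_1$, $g_2$ and a power of $p$. By the Nullstellensatz it contains a power of every linear form. Choose a linear form $u_0$ such that $g_1,g_2,u_0$ is a regular sequence modulo $p$. The complex $\CC/(g_1,g_2,u_0)\CC$ vanishes in degrees above $(n_1-2)+(n_2-2)+3$. So $u_0$ is injective on the cohomology of $\CC/(g_1,g_2)\CC$ in degrees at least $n_1+n_2$, and $y'=0$.

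\smallskip
\emph{Step 2. The element $\bar\Psi(y)$ is not of the form $g_1f_1+g_2f_2$ with homogeneous $f_i\in k(X)[u]$ killed by $D$.}

Suppose that it is. We have $\bar\Psi(c_3)=m_1X_2-m_2X_1$ and $\bar\Psi(c_1)=m_2X_3-m_3X_2$. Reducing modulo $m_1$ and comparing degrees in $u$, we find that
\[
 f_2=X_1^{p-1}(m_2X_3-m_3X_2)+m_1h,\qquad h\in k(X).
\]
Then $Df_2=0$ gives $Dh=X_1^{p-2}(m_2X_3-m_3X_2)$. The $m_i$ are linearly independent, so
\[
 \partial_2h=X_1^{p-2}X_3,\qquad\partial_3h=-X_1^{p-2}X_2.
\]
The mixed derivatives disagree, since $p$ is odd.

\smallskip
\emph{Step 3. Conclusion.}

Let $\chi$ be the character by which $\FF_p^*$ acts on the $u_i$. The $b_j$ are invariant, so by \eqref{psi} it acts on the $\alpha_i$ by $\chi^{-1}$. Let $\theta$ be the $\chi^{-1}$-component of the $E$-invariant $\prod_e(z_{e+\sigma_1}-z_e)$. Then $\Psi(\theta)=\alpha_1^{p^3}$, so $y/\theta$ is a class with coefficients in $R_3$. By Step 1 and Lemma~\ref{koszul} it represents $\{\eta\}$ for some $\eta\in H^1(E,R_3)$. By Step 2, $\{\eta\}\ne0$.

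The class $y/\theta$ transforms by $\chi^{p+1}=\chi^2$, and $g_1g_2$ transforms by $\chi^{p(p+1)}=\chi^2$. The change of basis above, for scalar Teichm\"uller matrices, shows that $\eta\mapsto\{\eta\}$ is equivariant up to the character of $g_1g_2$. So the $\FF_p^*$-invariant component of $\eta$ has the same image as $\eta$, and it is nonzero.
\end{proof}

It remains to find these configuration spaces inside deformation spaces of rational maps. The next lemma also holds for $p=2$.

\begin{lemma}\label{maps}
Let $E\subset k$ be a general subgroup of order $q=p^r$, with $r\ge1$. Let $\{z_\omega\}$ be the union of $E$ and some general cosets of $E$. Let the $s_\omega\in k$ be general, subject to being constant on each coset.

\noindent{\rm(a)} Suppose that there are $d$ points $z_\omega$, and define $\phi\in\Rat_d(k)$ by
\[
 \frac1{z-\phi(z)}=\sum_\omega\frac{s_\omega}{z-z_\omega}.
\]
Then $\Aut\phi=E$ if $d>q$, and $\Aut\phi=E\rtimes\FF_p^*$ if $d=q$.

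\noindent{\rm(b)} Suppose that there are $d-1\ge3$ points $z_\omega$, and define $\phi\in\Rat_d(k)$ by
\[
 \phi(z)=z+1+\sum_\omega\frac{s_\omega}{z-z_\omega}.
\]
Then $\Aut\phi=E$.
\end{lemma}

\begin{proof}
In both cases the finite fixed points are simple, and there are at least three simple fixed points. So $\Aut\phi$ is \'etale. The point $\infty$ is the only fixed point of multiplier $0$ in (a), and the only multiple fixed point in (b). An automorphism is therefore affine, and it preserves each coset, because the values $s_\omega$ distinguish the cosets. Since $E$ is general, the automorphism lies in $E\rtimes\FF_p^*$. A second general coset, or the constant term $1$ in (b), forces it to be a translation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonvan}]
Suppose that $p^3\mid d$. Take $\phi$ as in Lemma~\ref{maps}(a) with $r=3$, and put $\Gamma=\Aut\phi$. The deformations of $\phi$ are the deformations of $(z_\omega,s_\omega)$ modulo $B$. Label the points as $z_{e,j}$, where $j$ numbers the cosets. The points $z_{e,0}$ give a point of $Z_3$. The remaining coordinates can be taken to be the $s_\omega$ and
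\[
 \frac{z_{e,j}-z_{e,0}}{z_{e+\sigma_1,0}-z_{e,0}}\qquad(j\ne0),
\]
and $\Gamma$ permutes them. Set them equal to lifts in $W$ of their values at $\phi$, chosen constant on $\Gamma$-orbits. This gives an equivariant retraction of $R_\phi$ onto the completed local ring of $Z_3$. The support of $H^1(\Gamma,\OO(Z_3))$ is closed, so by Proposition~\ref{rank3} it contains our point. Hence $H^1(\Gamma,R_\phi)\ne0$, and (F2) applies.

Suppose that $p^2\mid d-1$. Take $\phi$ as in Lemma~\ref{maps}(b) with $r=2$. Let $R'$ be the deformation ring of $\phi$ together with its fixed point $\infty$. It parametrizes the maps
\[
 z+\ell(z)+\sum_\omega\frac{s_\omega}{z-z_\omega}
\]
modulo $B$. The same argument, with $Z_2$ in place of $Z_3$ and $s_\omega/\ell(z_\omega)^2$ in place of $s_\omega$, gives $H^1(E,R')\ne0$ by Proposition~\ref{rank2}.

In the coordinate $\zeta=1/z$ we have $\phi=\zeta-\zeta^2+\cdots$. So $R'$ is free of rank two over $R_\phi$, with closed fiber $k[\zeta]/(\zeta^2)$. The multiplier $\lambda\in R'$ of the marked fixed point is $E$-invariant, and it reduces to $1-2\zeta$. As $p$ is odd, $R'=R_\phi\oplus R_\phi\lambda$. Hence $H^1(E,R_\phi)\ne0$.
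\end{proof}

\section{The Cohen--Macaulay property}\label{sec:CM}

We end by using the higher groups $\HH^i$ to measure the depth of $\M_d$.

\begin{proof}[Proof of Theorem~\ref{CM}]
We may work over $W$. Let $\mathfrak p$ be a prime of $\HH^0$ of height $n$, and localize at $\mathfrak p$. The ring $R$ is regular, and all fibers of $\Rat_d\to\M_d$ have dimension three. So $\mathfrak pR$ has height $n$, and $H^j_{\mathfrak p}(R)=0$ for $j<n$. It follows that the spectral sequence
\begin{equation}\label{depth}
 H^j_{\mathfrak p}(\HH^i)\Longrightarrow H^{i+j}\bigl(\PGL_2,R\Gamma_{\mathfrak p}(R)\bigr)
\end{equation}
converges to zero in total degrees less than $n$. Thus $\HH^0$ is Cohen--Macaulay at $\mathfrak p$ provided that
\begin{equation}\label{suff}
 H^j_{\mathfrak p}(\HH^i)=0\qquad\text{whenever }i>0\text{ and }i+j\le n-2.
\end{equation}
This holds if $p\notin\mathfrak p$. For sufficiency we therefore need only consider maximal ideals containing $p$, for which $n=2d-1$.

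If $p\nmid d(d-1)$, then \eqref{suff} follows from Lemma~\ref{stab}. If $(d,p)=(3,2)$, it follows from Lemma~\ref{char2}. The case $d=p=2$ is contained in Silverman's isomorphism $\M_2\cong\mathbb A^2_\ZZ$.

Let $d=p$ be odd. The module $A_{p-1}\otimes P_p$ is acyclic. By Lemma~\ref{blocks}, the non-acyclic summands of $A_p\otimes P_{p-1}$ are copies of $A_p$ shifted by multiples of $p(p-1)$. By Proposition~\ref{degp}, a class of $H^*(A_p)$ of positive degree and of weight divisible by $p(p-1)$ lies in $b_1^jk[\Delta]$ with $p-1\mid j$. Lemma~\ref{charts} now gives $\HH^i=0$ for $0<i<2p-2$, which implies \eqref{suff}.

For the converse, suppose that $d=pm$ with $m\ge2$, or that $d=pm+1\ge4$. Lemma~\ref{maps} with $r=1$ gives a map $\phi$ with $\Aut\phi=\ZZ/p$. Near $\langle\phi\rangle$ every stabilizer is trivial or $\ZZ/p$. At a $k$-point with stabilizer $\ZZ/p$ we have $\HH^2\ne0$ by (F2), because $H^2(\ZZ/p,W)\to H^2(\ZZ/p,k)$ is injective. So near $\langle\phi\rangle$ the support of $\HH^2$ is the locus of such points, and it contains the support of $\HH^1$. Let $\mathfrak p$ be a generic point of this locus which specializes to $\langle\phi\rangle$.

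By Lemma~\ref{stab}, the locus consists of classes of maps $z+g(z^p-z)$ with $\deg g=m$, and with $g(\infty)=\infty$ if $d=pm$. Modulo translations, these depend on $2m-1$ parameters if $d=pm$, and on $2m$ parameters if $d=pm+1$. So $n\ge2m(p-1)$ in the first case and $n\ge2m(p-1)+1$ in the second. In both cases $n\ge4$.

At $\mathfrak p$ the modules $\HH^1$ and $\HH^2$ have finite length. So \eqref{depth} embeds the nonzero module $\HH^2_{\mathfrak p}$ in $H^3_{\mathfrak p}(\HH^0)$. The local ring at $\mathfrak p$ therefore has depth at most $3$ and dimension at least $4$.
\end{proof}

\end{document}
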